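\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Eig}{Eig}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title[Spectral curves of Hamiltonian stationary tori]
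{Spectral curves of Hamiltonian stationary tori: a short proof of the
theorem of Leschke and Romon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leschke and Romon proved that the multiplier and eigenline spectral
curves of a Hamiltonian stationary Lagrangian torus in $\R^4$ are the
same rational curve, that they carry the same line bundle, and that the
Darboux transforms along this curve are isospectral Hamiltonian
stationary tori. We give a short elementary proof. Both curves are
identified with the conic $pq=1$, and the statement on Darboux
transforms follows from one commutator identity.
\end{abstract}

\maketitle

\section{Introduction}

A surface in $\R^4=\C^2$ is Lagrangian if the symplectic form vanishes
on its tangent planes. Following Oh \cite{oh}, it is called
\emph{Hamiltonian stationary} if, in addition, its area is critical
under compactly supported Hamiltonian deformations. The Euler--Lagrange
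equation of this problem says that the Lagrangian angle $\beta$ is a
harmonic function. H\'elein and Romon \cite{HR} found all tori of this
kind, by passing to a frame in which the equations have constant
coefficients and expanding in Fourier series.

We are concerned with two Riemann surfaces attached to such a torus $f$.
(A third, reducible, spectral curve is studied in \cite{MR}.) The
\emph{multiplier spectral curve} $\Sigma$ of \cite{BLPP} records the
Floquet multipliers of a Dirac type operator. The corresponding
solutions form a line bundle $\LL$ over $\Sigma$ and yield Darboux
transforms of $f$. The \emph{eigenline spectral curve} $\Sigma_e$ of
\cite{hitchin} records the monodromy of the flat connections $d^\mu$
associated with the harmonic left normal $N$ of $f$, and it carries the
bundle $\EE$ of eigenlines. The main theorem of Leschke and Romon
\cite{LR} states that $(\Sigma,\LL)$ and $(\Sigma_e,\EE)$ agree, that
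the curve compactifies to $\CP^1$, and that it parametrizes Hamiltonian
stationary tori isospectral to $f$.

Their proof finds the multipliers by intersecting circles and lines with
a shifted lattice. It treats unitary and non--unitary multipliers
separately, locates the multiple points, and computes the Darboux
transforms in each case. It then integrates $d^\mu$ and matches the two
descriptions. That $\Sigma_e$ has genus zero is due to Moriya
\cite{moriya}. Bohle \cite{bohle} identifies the two curves within the
general theory of constrained Willmore tori, using the asymptotics of
parallel sections. The analogue for constant mean curvature tori is
proved in \cite{CLP}.

The aim of this note is a direct proof of the theorem of \cite{LR},
stated below as Theorem~\ref{thm:main}. We choose the conformal
coordinate so that $\beta=4x$. The Dirac equation then reduces to
$u_{z\bar z}+u=0$, whose exponential solutions are parametrized by the
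conic $pq=1$. This conic meets each of its non--trivial translates in at
most two points, and this fact replaces the study of multiple points.
The same coordinate makes the Darboux transforms transparent. They have
the form $f-Pf_y$, and differentiating $P$ in two ways shows that their
left normal is
\[
\hat N=N+2[j,P]\,.
\]
A surface is Lagrangian exactly when its left normal is orthogonal to
$j$, and every commutator with $j$ is orthogonal to $j$. So the
transforms are Lagrangian, and there is no need to evaluate $P$. We also
give a brief construction of a non--Lagrangian Darboux transform, whose
existence was first shown in \cite{LR}.

Several ingredients are borrowed. The frame $e^{j\beta/2}$ and the use
of Fourier series come from \cite{HR,LR}. Our sections $\alpha_\lambda$
are the monochromatic sections of \cite{LR}. Up to the frame, they are
the familiar Floquet solutions of a Dirac operator with constant
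potential, see for instance \cite[Section~4]{MT}. Lemma~\ref{lem:normal}
is a formula of \cite{LR} in other notation, and a change of potential
by a commutator is a common feature of Darboux transformations in
soliton theory. What we contribute is the route through
Lemma~\ref{lem:conic} and the identity \eqref{eq:commutator}. Apart from
the definitions and the Euler--Lagrange equation, nothing from these
papers is assumed.

\section{Holomorphic sections and their multipliers}

Let $\R^4=\HH$ carry the symplectic form $\omega(v,w)=\langle
jv,w\rangle$. The scalars $\C=\Span\{1,i\}$ act on $\HH$ from the right,
and we write quaternions as $u+jv$ with $u,v\in\C$. Maps on
$T^2=\C/\Gamma$ are viewed as periodic functions of $z=x+iy$, and
$*dz=i\,dz$.

The \emph{left normal} $N\colon T^2\to S^2\subset\Im\HH$ of a conformal
immersion $f\colon T^2\to\HH$ is defined by $*df=N\,df$, that is,
$f_y=Nf_x$. Since $\omega(f_x,f_y)=\langle j,N\rangle|f_x|^2$, the
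immersion is Lagrangian if and only if $N\perp j$. In that case
$N=e^{j\beta}i$, where $\beta\colon\C\to\R$ is the Lagrangian angle, and
$f$ is Hamiltonian stationary if and only if $\beta$ is harmonic
\cite{oh,HR}. We fix such an immersion $f$ from now on.

The derivatives $\beta_x,\beta_y$ are harmonic and periodic, hence
constant. They are not both zero, for otherwise $N$ would be constant,
and $f$ would be harmonic and therefore constant. After a complex affine
change of $z$, and the corresponding change of $\Gamma$, we may thus
assume that $\beta=4x$:
\begin{equation}\label{eq:N}
N=e^{4jx}\,i=e^{2jx}\,i\,e^{-2jx}\,.
\end{equation}
As $N$ is periodic, $\epsilon(\gamma)=e^{2j\Re\gamma}$ defines a
homomorphism $\epsilon\colon\Gamma\to\{\pm1\}$.

\begin{definition}[see \cite{BLPP,LR}]
A smooth map $\alpha\colon\C\to\HH$ is a \emph{holomorphic section} if
$*d\alpha=N\,d\alpha$, that is, $\alpha_y=N\alpha_x$. It has
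\emph{multiplier} $h\in\Hom(\Gamma,\C_*)$ if
$\alpha(z+\gamma)=\alpha(z)h(\gamma)$ for all $\gamma\in\Gamma$. Let
$H^0_h$ be the complex vector space of such sections. The
\emph{multiplier spectral curve} $\Sigma$ is the normalization of
\[
\Spec=\{h\in\Hom(\Gamma,\C_*)\mid H^0_h\neq0\}\,.
\]
The \emph{kernel bundle} $\LL$ is the holomorphic line subbundle of
$\Sigma\times C^\infty(\C,\HH)$ whose fiber over a generic point $h$ is
$H^0_h$. Two tori are \emph{isospectral} if they have the same $\Spec$.
\end{definition}

Write $\alpha=e^{2jx}\psi$ with $\psi=u+jv$. By \eqref{eq:N}, the
equation $\alpha_y=N\alpha_x$ reads $\psi_x+i\psi_y+2j\psi=0$, or
\begin{equation}\label{eq:dirac}
u_{\bar z}=v\,,\qquad v_z=-u\,.
\end{equation}
So a holomorphic section is determined by $u$, which is an arbitrary
solution of $u_{z\bar z}+u=0$. It has multiplier $h$ exactly when $u$
has multiplier $\epsilon h$. The exponential
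\[
e_{p,q}(z)=e^{i(p\bar z+qz)}\,,\qquad (p,q)\in\C^2\,,
\]
is a solution if and only if $pq=1$. Putting
$e_\lambda=e_{\lambda,1/\lambda}$, we obtain for each $\lambda\in\C_*$ a
nowhere vanishing holomorphic section, with $u=e_\lambda$ and
$v=i\lambda u$, and its multiplier:
\begin{equation}\label{eq:alpha}
\alpha_\lambda=e^{2jx}(1-k\lambda)\,e_\lambda\,,\qquad
h_\lambda=\epsilon\,e_\lambda|_\Gamma\,.
\end{equation}
We will repeatedly use that
\begin{equation}\label{eq:eigen}
(\alpha_\lambda)_y=\alpha_\lambda\,(\lambda-\lambda^{-1})\,.
\end{equation}

Consider the map $\chi\colon\C^2\to\Hom(\Gamma,\C_*)\cong\C_*^2$ given
by $\chi(p,q)=\epsilon\,e_{p,q}|_\Gamma$. It is a holomorphic covering,
because the values of $p\bar z+qz$ on a basis of $\Gamma$ are linear
coordinates on $\C^2$. These values are both real only if $q=\bar p$.
Hence the fibers of $\chi$ are the cosets of
$\{(\delta,\bar\delta)\mid\delta\in\Lambda\}$, where $\Lambda$ is the
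lattice
\[
\Lambda=\{\delta\in\C\mid \Re(\delta\bar\gamma)\in\pi\Z
\text{ for all }\gamma\in\Gamma\}\,.
\]
The functions $e_{\delta,\bar\delta}$, $\delta\in\Lambda$, are the
characters of $T^2$.

\begin{lemma}\label{lem:conic}
The map $\C_*\to\Hom(\Gamma,\C_*)$, $\lambda\mapsto h_\lambda$, is a
proper holomorphic immersion. In particular, its fibers are finite. The
set
\[
Z=\{\lambda\in\C_*\mid h_\lambda=h_{\lambda'}
\text{ for some }\lambda'\neq\lambda\}
\]
has no accumulation point in $\C_*$.
\end{lemma}

\begin{proof}
The map is an immersion since $h_\lambda=\chi(\lambda,\lambda^{-1})$. We
have
\[
\log|h_\lambda(\gamma)|=\Im\big((\bar\lambda-\lambda^{-1})\gamma\big)\,.
\]
So if $h_\lambda$ stays in a compact set, then
$|\bar\lambda-\lambda^{-1}|=\big||\lambda|-|\lambda|^{-1}\big|$ stays
bounded. This proves properness.

If $h_\lambda=h_{\lambda'}$ and $\lambda\neq\lambda'$, then
$\lambda-\lambda'=\delta$ and $1/\lambda-1/\lambda'=\bar\delta$ for some
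$\delta\in\Lambda\setminus\{0\}$. Dividing these equations gives
\[
\lambda(\lambda-\delta)=\lambda\lambda'=-\delta/\bar\delta\,.
\]
Thus each $\delta$ accounts for at most two values of $\lambda$.
Moreover $|\lambda\lambda'|=1$, so that
$|\delta|\le|\lambda|+|\lambda|^{-1}$. Hence only finitely many $\delta$
occur for $\lambda$ in a compact subset of $\C_*$.
\end{proof}

\begin{theorem}[see \cite{LR}]\label{thm:basis}
For every $h$, the sections $\alpha_\lambda$ with $h_\lambda=h$ form a
basis of $H^0_h$. Consequently $\Spec=\{h_\lambda\mid\lambda\in\C_*\}$,
and $H^0_{h_\lambda}=\alpha_\lambda\C$ for $\lambda\notin Z$.
\end{theorem}

\begin{proof}
Let $u$ be a smooth function with multiplier $\epsilon h$. Dividing it
by one $e_{p,q}$ with $\chi(p,q)=h$ gives a function on $T^2$. The
Fourier series of this function yields a unique expansion
\[
u=\sum_{\chi(p,q)=h}c_{p,q}\,e_{p,q}\,,
\]
which may be differentiated term by term. Hence $u_{z\bar z}+u=0$ if and
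only if $(1-pq)\,c_{p,q}=0$ for all $(p,q)$. The remaining terms are the
finitely many $e_\lambda$ with $h_\lambda=h$.
\end{proof}

\begin{rem}\label{rem:branch}
As in \cite{BLPP,LR}, Darboux transforms may have branch points. We
therefore also call a non--constant map $\hat f\colon T^2\to\HH$ a
Hamiltonian stationary torus if $\hat f_y=e^{j\hat\beta}i\,\hat f_x$
with $\hat\beta$ harmonic. Such a map is a conformal immersion off a
finite set. Indeed, normalize $\hat\beta=4x$ as above. Then $\hat f_y$
is a non--zero periodic holomorphic section, and it is real analytic by
Theorem~\ref{thm:basis}. By \eqref{eq:dirac}, the lowest Taylor term of
its components $(u,v)$ at a point $z_0$ has the form $(c_1w^n,c_2\bar
w^n)$ with $w=z-z_0$. So its zeros are isolated.
\end{rem}

\section{Darboux transforms}

Identify $S^4=\HH\cup\{\infty\}$ with $\HP^1$ by sending $w\in\HH$ to
$\binom{w}{1}\HH$. If $\alpha$ is a holomorphic section, then
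$d\alpha=-df\,\nu$ with $\nu=-f_y^{-1}\alpha_y$, because
$\alpha_x=-N\alpha_y$ and $f_x=-Nf_y$.

\begin{definition}[see \cite{BLPP,LR}]
Let $\alpha\in H^0_h$ be nowhere zero. Its \emph{prolongation} is
\[
\hat\alpha=\binom{1}{0}\alpha+\binom{f}{1}\nu\,,
\]
which again has multiplier $h$. The map $\hat f=\hat\alpha\HH\colon
T^2\to S^4$ is the \emph{Darboux transform} of $f$ given by $\alpha$. We
write $f^\lambda$ for the transform given by $\alpha_\lambda$.
\end{definition}

\begin{lemma}[see \cite{LR}]\label{lem:normal}
Let $\alpha\in H^0_h$ be such that $\alpha$ and $\alpha_y$ have no
zeros, and put $P=\alpha\alpha_y^{-1}$. Then $\hat f=f-Pf_y$ takes
values in $\HH$, and
\[
\hat f_y=\hat N\hat f_x\qquad\text{with}\qquad\hat N=PNP^{-1}\,.
\]
If $\hat f$ is constant, then $h=1$.
\end{lemma}

\begin{proof}
Let $g=-\nu^{-1}=\alpha_y^{-1}f_y$. Then $\hat f=f-\alpha g=f-Pf_y$ and
$df=d\alpha\,g$, so that
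\begin{equation}\label{eq:dfhat}
d\hat f=-\alpha\,dg\,.
\end{equation}
From $f_{xy}=f_{yx}$ we get $\alpha_xg_y=\alpha_yg_x$, and
multiplication by $N$ gives $\alpha_yg_y=N\alpha_yg_x$. Since
$\alpha_y=P^{-1}\alpha$, this says $P^{-1}\hat f_y=NP^{-1}\hat f_x$. If
$\hat f$ is constant, then so is $g$, and $\alpha=(f-\hat f)g^{-1}$ is
periodic.
\end{proof}

By \eqref{eq:eigen}, the sections $\alpha_{\pm1}$ are constant. Thus
$h_{\pm1}=1$ and $f^{\pm1}\equiv\infty$. The lemma applies to all other
$\alpha_\lambda$.

\begin{theorem}[see \cite{LR}]\label{thm:darboux}
For $\lambda\in\C_*\setminus\{\pm1\}$, the left normal of
$f^\lambda\colon T^2\to\HH$ is $\hat N(z)=N(z+s)$ for some $s\in\R$.
Hence $f^\lambda$ is a Hamiltonian stationary torus isospectral to $f$
unless it is constant, which can happen only if $h_\lambda=1$.
\end{theorem}

\begin{proof}
Put $\alpha=\alpha_\lambda$ and $\kappa=\lambda-\lambda^{-1}$. By
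\eqref{eq:eigen} and \eqref{eq:alpha}, and since $e_\lambda$ commutes
with $\kappa$,
\[
P=\alpha\,\kappa^{-1}\alpha^{-1}=e^{2jx}\,P(0)\,e^{-2jx}\,.
\]
Differentiate both expressions with respect to $x$. As
$\alpha_x\alpha^{-1}=-N\alpha_y\alpha^{-1}=-NP^{-1}$, we find
\begin{equation}\label{eq:commutator}
2[j,P]=P_x=[\alpha_x\alpha^{-1},P]=[-NP^{-1},P]=\hat N-N\,.
\end{equation}
Both $N$ and $[j,P]$ lie in $\Span\{i,k\}$, hence so does $\hat N$. In
particular, the unit quaternion $\hat N(0)$ equals $e^{4js}i$ for some
$s\in\R$, and
\[
\hat N=PNP^{-1}=e^{2jx}\,\hat N(0)\,e^{-2jx}=e^{4j(x+s)}\,i\,.
\]
The Lagrangian angle $4(x+s)$ is harmonic. Translation by $s$ maps the
holomorphic sections for $N$ bijectively to those for $\hat N$ and
preserves multipliers, so $\Spec$ is unchanged.
\end{proof}

\begin{lemma}\label{lem:infinity}
The map $(z,\lambda)\mapsto f^\lambda(z)$ extends to a smooth map
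$T^2\times\CP^1\to S^4$ with $f^0=f^\infty=f$.
\end{lemma}

\begin{proof}
By \eqref{eq:eigen}, the quaternionic line $f^\lambda$ is spanned by
\[
\hat\alpha_\lambda\,\lambda e_\lambda^{-1}
=\binom{1}{0}e^{2jx}(1-k\lambda)\,\lambda
+\binom{f}{1}f_y^{-1}e^{2jx}(1-k\lambda)(1-\lambda^2)\,.
\]
This cubic polynomial in $\lambda$ has no zeros, because $\lambda$ and
$1-\lambda^2$ have no common zero. Its constant and leading coefficients
are non--zero multiples of $\binom{f}{1}$.
\end{proof}

For homogeneous tori, such a family of cubics is mentioned in the
introduction of \cite{BLPP}.

\section{An example}

If $\dim H^0_h>1$, there may be Darboux transforms other than the
$f^\lambda$, and these need not be Lagrangian. The following example is
not used in the later sections.

Let $\Gamma=5\pi(\Z\oplus i\Z)$, $\lambda_1=i$ and $\lambda_2=(3+4i)/5$.
Then $\epsilon=1$, and $e_{\lambda_1}=e^{2iy}$ and
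$e_{\lambda_2}=e^{2i(3x+4y)/5}$ are periodic. The numbers
$\kappa_m=\lambda_m-\lambda_m^{-1}$ are $\kappa_1=2i$ and
$\kappa_2=8i/5$. By \eqref{eq:eigen}, $f=\alpha_{\lambda_1}$ is a
Hamiltonian stationary immersion of $T^2$ with left normal \eqref{eq:N}.

Take $\alpha=\alpha_{\lambda_2}+c$ with a constant $c\in\HH$ such that
$|c|>\sqrt2=|\alpha_{\lambda_2}|$. Then Lemma~\ref{lem:normal} applies.
The nowhere vanishing function $g=\alpha_y^{-1}f_y$ satisfies
$g_y=g\kappa_1-\kappa_2g$, which has no zeros as
$|\kappa_1|\neq|\kappa_2|$. So $\hat f$ is an immersion by
\eqref{eq:dfhat}. Its left normal is $\hat N=\alpha n\alpha^{-1}$, where
$n=\alpha_y^{-1}N\alpha_y$ does not depend on $c$. Now $\alpha(0)$ can
be any quaternion of large norm, so we can arrange $\hat N(0)=j$. Then
$\hat f$ is not Lagrangian.

\section{Parallel sections}

In the conventions of \cite{LR}, the harmonic map $N$ has the associated
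family of complex connections
\[
d^\mu\alpha=d\alpha-\tfrac12(dN)'\big(N\alpha(a-1)+\alpha b\big)\,,
\qquad\mu\in\C_*\,,
\]
on $T^2\times\HH=T^2\times\C^2$, where
\[
(dN)'=\tfrac12(dN-N{*dN})\,,\qquad a=\frac{\mu+\mu^{-1}}2\,,\qquad
b=\frac{\mu^{-1}-\mu}2\,i\,.
\]
We do not have to integrate these connections, since their parallel
sections are already at hand.

\begin{lemma}[see \cite{LR}]\label{lem:parallel}
For $\mu=\lambda^{-2}$, the sections $\alpha_\lambda$ and
$\alpha_{-\lambda}$ form a $d^\mu$--parallel frame over $\C$.
\end{lemma}

\begin{proof}
The two sections are pointwise independent over $\C$, as
$v/u=\pm i\lambda$. Since $*(dN)'=N(dN)'$, a holomorphic section
$\alpha$ satisfies $*d^\mu\alpha=N\,d^\mu\alpha$. It is therefore
parallel as soon as $(d^\mu\alpha)(\partial_y)=0$. By \eqref{eq:N},
\[
(dN)'(\partial_y)=\tfrac12NN_x=2NjN=2j\,,
\]
and for $\alpha=e^{2jx}(u+jv)$ we have
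\[
N\alpha(a-1)+\alpha b=e^{2jx}\big(i(\mu^{-1}-1)u-ji(\mu-1)v\big)\,.
\]
Thus $(d^\mu\alpha)(\partial_y)=0$ means
\[
u_y=i(\mu-1)v\,,\qquad v_y=i(\mu^{-1}-1)u\,.
\]
For $\alpha_\lambda$ we have $v=i\lambda u$ and
$u_y=(\lambda-\lambda^{-1})u$, so both equations hold with
$\mu=\lambda^{-2}$. The same applies to $-\lambda$.
\end{proof}

\section{The spectral curve}

The \emph{eigenline spectral curve} $\Sigma_e$ of $N$ is the
normalization of the set $\Eig$ of all pairs $(\mu,h)$ for which $d^\mu$
has a non--zero parallel section with multiplier $h$, see
\cite{hitchin,LR}. Where the monodromy of $d^\mu$ has two distinct
eigenvalues, these sections span a line. The \emph{eigenline bundle}
$\EE$ is the holomorphic extension of these lines to $\Sigma_e$. By
Lemma~\ref{lem:parallel}, the monodromy for $\mu=\lambda^{-2}$ is
diagonal with entries $h_\lambda$ and $h_{-\lambda}$. Together with
Theorem~\ref{thm:basis}, this shows that the two maps
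\begin{equation}\label{eq:maps}
\C_*\to\Spec,\quad\lambda\mapsto h_\lambda\,,\qquad\qquad
\C_*\to\Eig,\quad\lambda\mapsto(\lambda^{-2},h_\lambda)
\end{equation}
are well defined and surjective.

Suppose that a proper holomorphic immersion of a Riemann surface into a
complex manifold is injective off a discrete set. Its image is then
locally a finite union of distinct smooth branches, one for each
preimage of the point considered. So the image is an analytic curve, and
the immersion is its normalization. By Lemma~\ref{lem:conic}, the first
map in \eqref{eq:maps} has these properties. The second map inherits
them from its component $h_\lambda$. Hence $\Sigma=\C_*=\Sigma_e$, and
the projection $(\mu,h)\mapsto h$ lifts to the identity of $\C_*$.

For $\lambda\notin Z$ we have $H^0_{h_\lambda}=\alpha_\lambda\C$. Since
then $h_\lambda\neq h_{-\lambda}$, this line is also the eigenline at
$(\lambda^{-2},h_\lambda)$. The sections $\alpha_\lambda$ are non--zero
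and depend holomorphically on $\lambda\in\C_*$. Both bundles therefore
extend across $Z$, uniquely by continuity, and
$\LL_\lambda=\alpha_\lambda\C=\EE_\lambda$ for all $\lambda$.

Finally, only finitely many $\lambda$ have $h_\lambda=1$, by
Lemma~\ref{lem:conic}. They all lie in $Z$, because $h_1=h_{-1}=1$.
Adding Theorem~\ref{thm:darboux} and Lemma~\ref{lem:infinity}, we have
proved:

\begin{theorem}[Leschke--Romon \cite{LR}]\label{thm:main}
Let $f\colon T^2\to\R^4$ be a conformal, Hamiltonian stationary
Lagrangian immersion with left normal $N$.
\begin{enumerate}
\item The projection $\Eig\to\Spec$ induces a biholomorphism
$\Sigma_e\cong\Sigma$. Both curves are copies of $\C_*$ and compactify
to $\CP^1$, on which $\mu=\lambda^{-2}$ is a double covering branched
over $0$ and $\infty$.
\item Under this biholomorphism, the eigenline bundle $\EE$ of $N$ is
the kernel bundle $\LL$ of $f$.
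\item The Darboux transforms given by $\LL$ extend to a smooth family
$f^\lambda$, $\lambda\in\CP^1$, with $f^0=f^\infty=f$. Every
non--constant member is a Hamiltonian stationary torus in $\R^4$,
isospectral to $f$, whose Lagrangian angle differs from that of $f$ by a
constant. Constant members occur only at the finitely many points with
trivial multiplier.
\item For $\lambda$ outside the discrete set $Z\subset\Sigma$, the only
Darboux transform with multiplier $h_\lambda$ is $f^\lambda$, and it is
a Hamiltonian stationary torus.
\end{enumerate}
\end{theorem}

\begin{rem}
The constant members in (3) cannot be avoided, since
$f^{\pm1}\equiv\infty$ for every $f$. They are also present in
\cite[Section~3]{LR}.
\end{rem}

\end{document}
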